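\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fri}{\mathfrak i}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fx}{\mathfrak x}
\newcommand{\fy}{\mathfrak y}
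\newcommand{\fz}{\mathfrak z}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title{A uniform proof of the general Cayley correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Higgs bundles, magical $\fsl_2$-triples, components of moduli spaces}
\subjclass[2020]{14D20, 14H60, 17B08}

\begin{abstract}
Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira showed that a magical $\fsl_2$-triple determines a union of connected components of a moduli space of Higgs bundles for a real group. These components are parameterized by twisted Higgs bundles for a smaller group together with holomorphic differentials. Their proof classifies the magical triples and then treats four families separately. We give a short proof of the full statement which uses neither the classification nor any previously known case. The corresponding theorem on character varieties follows.
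\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof of the general Cayley correspondence of Bradlow, Collier, Garc\'ia-Prada, Gothen and Oliveira \cite{BCGGO}, working directly from the definition of a magical $\fsl_2$-triple.

Let $\Sigma$ be a closed oriented surface of genus at least $2$, with Teichm\"uller space $\cT$. For certain real simple groups $G^\R$, the character variety $\cX(G^\R)$ of reductive representations $\pi_1\Sigma\to G^\R$ has components which resemble $\cT$. Higgs bundle descriptions of such components were found for split groups in \cite{Hit92}, for Hermitian groups of tube type in \cite{BGR} and its predecessors, and for $\mathrm{SO}_{p,q}$ in \cite{ABCGGO}. The construction of \cite{BCGGO} contains all of these and adds four exceptional real forms.

Let $\fg$ be a complex simple Lie algebra and $\{f,h,e\}$ an $\fsl_2$-triple in $\fg$, with span $\fs$ and centralizer $\fc$. Let $\sigma$ be the linear involution of $\fg$ which fixes $\fc$ and multiplies $\ad_f^k(v)$ by $(-1)^{k+1}$ whenever $v$ is a highest weight vector of positive weight. The triple is \emph{magical} if $\sigma$ preserves the bracket. In that case, let $G$ be any connected complex group with Lie algebra $\fg$ to which $\sigma$ integrates. The \emph{canonical real form} $G^\R\subset G$ is the one with Cartan involution $\sigma$. The triple gives a homomorphism $\iota_e:\mathrm{SL}_2\R\to G^\R$.

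The following two statements are Theorems A and B of \cite{BCGGO}.

\begin{theoremA}[Theorem \ref{thm:reps}]
For every magical triple there is a nonempty open and closed subset $\cP_e(G^\R)\subset\cX(G^\R)$ containing $\iota_e(\cT)$. Each representation in $\cP_e(G^\R)$ has compact centralizer, and its image lies neither in a compact subgroup nor in a proper parabolic subgroup.
\end{theoremA}

Theorem A comes from a statement about Higgs bundles. Fix a Riemann surface structure $X$ on $\Sigma$, with canonical bundle $K$. Write $\cM_L$ for moduli spaces of $L$-twisted Higgs bundles, and omit $L$ when $L=K$. Let $\fg(e)$ be the semisimple part of the centralizer of $\fc$, and let $l_1,\dots,l_r$ be its exponents. The centralizer of $h$ has a distinguished real form, which gives the \emph{Cayley group} $\tilde G^\R\times(\R^+)^r$; see \S\ref{sec:cayleygroup}.

\begin{theoremB}[Theorem \ref{thm:main}]
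For every magical triple there is an integer $m_c>0$ such that the Cayley map
\[
\Psi_e:\cM_{K^{m_c+1}}(\tilde G^\R)\times\bigoplus_{j=1}^{r}H^0(K^{l_j+1})\longrightarrow\cM(G^\R)
\]
is well defined and is an isomorphism onto a union of connected components. In particular it is injective, open and closed. The Higgs fields in its image have no zeros.
\end{theoremB}

In \cite{BCGGO}, the classification of magical triples and the resulting tables (\S\S3--4) are used to identify the domain of $\Psi_e$. Injectivity (\S5.3) and preservation of polystability (\S7.2) are then proved family by family. The Hermitian and orthogonal families rely on \cite{BGR} and \cite{ABCGGO}, and the exceptional family on root computations and on orbit geometry from \cite{LM}. Here the domain is identified by a short direct argument (Proposition \ref{prop:structure}), and the two other steps are replaced as follows.
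\begin{enumerate}
\item \emph{Injectivity.} The fixed algebra of $\sigma$ has an invariant ideal contained in $\fg(e)$. The associated vector bundle is a sum of powers of $K$, so every isomorphism respects its filtration by degree. The Higgs field carries this over to the whole adjoint bundle (Lemmas \ref{lem:ideal} and \ref{lem:inP}).
\item \emph{Polystability.} Suppose that the differentials vanish. If a flag is preserved by the Higgs field and is compatible with its cyclic symmetry, then the associated graded flag is preserved by the Higgs field of the Cayley partner (Lemma \ref{lem:gr}). One degree estimate then applies to all magical triples.
\end{enumerate}
The rest follows from transversality of the Slodowy slice and properness of the Hitchin map. The general results that we use without proof are stated as (L1)--(L3) in \S\ref{sec:gradings} and (M1)--(M3) in \S\ref{sec:moduli}. Theorem A also uses the nonabelian Hodge correspondence. We do not reprove the classification itself, or the results of \cite{BCGGO} on $\Theta$-positivity.

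Several ingredients come from earlier work. The definitions and the statement of Proposition \ref{prop:structure} are from \cite{BCGGO}. So are the linear algebra in Lemma \ref{lem:etale} and the idea of proving closedness by comparing two Hitchin maps. The Cayley map is a case of the global Slodowy map of Collier--Sanders \cite{CS}. Scaling away the differentials goes back to Hitchin \cite{Hit92}. The reduction to cyclic Higgs pairs is due to Simpson \cite[Proposition 6.3]{Sim09}, and is used for the same purpose in \cite{ABCGGO,BCGGO}.

Chen--Hsiao--Yang \cite{CHY} have recast the Cayley map as a morphism of Lagrangians in derived symplectic geometry, and recover its main properties in that setting. We follow them in studying the map on stacks first, but need no derived or symplectic structure. Other Cayley correspondences, for cyclic Higgs bundles, appear in \cite{GPG,BDL}.

\section{The structure of magical $\fsl_2$-triples}

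Throughout, $\{f,h,e\}$ is magical and $\langle\cdot,\cdot\rangle$ is the Killing form of $\fg$.

\subsection{Gradings and the Slodowy slice}\label{sec:gradings}
The Killing form pairs the highest weight vectors of weight $n>0$ nondegenerately with their images under $\ad_f^n$. On these two spaces $\sigma$ acts by $-1$ and $(-1)^{n+1}$. Since $\sigma$ preserves the Killing form, $n$ is even.

We therefore halve all weights. Let $\fg_j$ be the $2j$-eigenspace of $\ad_h$, and use the same subscript for the graded pieces of any $\ad_h$-stable subspace. Let $W^k$ be the sum of the irreducible $\fs$-submodules of dimension $2k+1$. Then $W^0=\fc$, and
\begin{equation}\label{eq:sigma}
\sigma=(-1)^{k-j+1}\quad\text{on }W^k_j,\qquad k>0.
\end{equation}
Let $\fg=\fh\oplus\fm$ be the decomposition into $\pm1$-eigenspaces of $\sigma$, and put
\[
H=G^\sigma,\qquad C=Z_H(\fs),\qquad V=\fm\cap\ker\ad_e=\bigoplus_{k>0}W^k_k .
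\]
Choose a compact conjugation $\tau$ which commutes with $\sigma$ and satisfies $\tau(e)=-f$. Then $G^\R=G^{\sigma\tau}$. Write $x^*=-\tau(x)$. The form $\langle x,y^*\rangle$ is a Hermitian inner product, for which $\ad_x$ has adjoint $\ad_{x^*}$. The groups $H$ and $C$ are $\tau$-stable, hence reductive. They may be disconnected.

Let $P=G_0U$ be the parabolic subgroup with Lie algebra $\fg_{\geq0}$, where $U=\exp\fg_{\geq1}$ and $G_0=Z_G(h)$ is connected. We use three classical facts. The first two hold for all even triples, and the third for all involutions.
\begin{itemize}
\item[(L1)] $Z_G(e)\subset P$, and $e+\fg_{\geq2}\subset\Ad_P(e)=\Ad_G(e)\cap\fg_{\geq1}$; see \cite{Kos59} and \cite[Chapters 3--4]{CM}.
\item[(L2)] The adjoint action $U\times(f+\ker\ad_e)\to f+\fg_{\geq0}$ is an isomorphism of varieties \cite[Lemma 2.1]{GG}.
\item[(L3)] The $H$-orbit of a semisimple element of $\fm$ is connected, and the zero fiber of $\fm\to\fm\git H$ is a finite union of $H$-orbits \cite{KR}.
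\end{itemize}

\begin{lemma}\label{lem:etale}
For every $v\in V$, the map $\ad_{f+v}:\fh/\fc\to\fm/V$ is an isomorphism. Equivalently, the action map $\mu:H\times^C(f+V)\to\fm$ is \'etale.
\end{lemma}
\begin{proof}
The map is defined because $[\fc,f+v]\subset V$. By \eqref{eq:sigma}, $\ad_f:\fh/\fc\to\fm/V$ is an isomorphism of degree $-1$. Adding $\ad_v$, which raises degrees, preserves bijectivity.
\end{proof}

\subsection{The Cayley group and the subalgebra $\fg(e)$}\label{sec:cayleygroup}
We will use the simplicity of $\fg$ in the following form.

\begin{lemma}\label{lem:simple}
Let $\fx,\fy\subset\fg$ be subalgebras, with $\fy$ nonzero and acting semisimply on $\fg$. If $[\fx,[\fy,\fg]]=0$, then $\fx=0$.
\end{lemma}
\begin{proof}
We have $\fg=\fz_\fg(\fy)\oplus[\fy,\fg]$, and both summands normalize the subalgebra generated by $[\fy,\fg]$. This subalgebra is therefore $\fg$, so $\fx$ is central.
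\end{proof}

Decompose $\fg$ into the mutually orthogonal $\fs$-submodules
\[
\fg=\fc\oplus\fk\oplus\fn,\qquad \fk=\fc^\perp\cap\fz_\fg(\fc),\qquad \fn=[\fc,\fc^\perp],
\]
and put $\fa=\fk_0$ and $\tilde\fm=\fn_0$.

\begin{proposition}\label{prop:structure}\mbox{}
\begin{enumerate}
\item The center of $\fg_0$ is $\fa$. Its semisimple part is $\tilde\fg=\fc\oplus\tilde\fm$, and $[\tilde\fm,\tilde\fm]\subset\fc$.
\item There is an integer $m=m_c>0$ with $\fn\subset W^m$.
\item We have $\fk=\fg(e)$. The triple is principal in $\fk$, and $C$ acts trivially on $\fk$.
\item The space $\fn$ is a $\fk$-module whose irreducible submodules are irreducible under $\fs$. The Lie algebra $\fk$ is simple.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $Z^k=W^k_0$ for $k>0$, and $Z=\bigoplus Z^k=\fa\oplus\tilde\fm$. The Weyl element $w$ of $\mathrm{SL}_2\C$ acts on $Z^k$ by $(-1)^k$. So the automorphism $\sigma w$ of $\fg_0$ is $1$ on $\fc$ and $-1$ on $Z$, and hence $[Z,Z]\subset\fc$. The identity $\langle[z,z'],c\rangle=\langle z,[z',c]\rangle$, for $c\in\fc$, now gives
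\begin{equation}\label{eq:brackets}
[Z,\fa]=0,\qquad [Z^k,Z^l]=0\ \ (k\neq l),\qquad [Z^k,Z^k]=0\iff[\fc,Z^k]=0.
\end{equation}
The center of $\fg_0$ is $\sigma w$-stable and meets $Z$ in $\fa$. It meets $\fc$ trivially, because $\fg_0$ and $\fs$ generate $\fg$. So it equals $\fa$, and the semisimple part is its orthogonal complement.

(2) Each $\fc^k=[Z^k,Z^k]$ is an ideal of $\fc$, so acts semisimply on $\fg$. For positive $l\neq k$ it commutes with $Z^l$, hence with $\fc^l$ and $W^l$. Therefore $[\fc^l,\fg]\subset\fc^l\oplus W^l$ and $[\fc^k,[\fc^l,\fg]]=0$. By Lemma \ref{lem:simple}, at most one $\fc^k$ is nonzero. By \eqref{eq:brackets}, $\fc$ acts nontrivially on at most one $W^k$ with $k>0$. If $\fn=0$, take $m=1$.

(3) The reductive algebra $\fz_\fg(\fc)=\fz(\fc)\oplus\fk$ contains $\fs$. So its center lies in $\fc$ and equals $\fz(\fc)$, and its semisimple part is $\fk$. The triple is even and $\fk_0=\fa$ is abelian, so the triple is principal in $\fk$. The group $C$ lies in the connected group $G_0$, so it fixes $\fa$ pointwise. Finally, $\fa$ generates $\fk$ as an $\fs$-module.

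(4) The space $\fn$ is the orthogonal complement of the subalgebra $\fc\oplus\fk$, so it is a $\fk$-module. Let $R\subset\fn$ be an irreducible submodule. Since $h$ is regular in $\fk$, the top eigenspace of $h$ on $R$ is a line. As $R\subset W^m$, it follows that $R$ is irreducible under $\fs$.

Suppose that $\fk=\fk'\oplus\fk''$ is a sum of ideals. Then $R=R'\otimes R''$, and by the Clebsch--Gordan formula one factor is trivial. Thus $[\fk',[\fk'',\fg]]=0$, and one of the ideals vanishes by Lemma \ref{lem:simple}.
\end{proof}

By (1), $\tilde\fg=\fc\oplus\tilde\fm$ is the complexified Cartan decomposition of a real form $\tilde\fg^\R$. The factor $\tilde G^\R$ of the Cayley group is the group with this Lie algebra and with maximal compact subgroup $C\cap G^\R$. By (3) and Kostant's description of the exponents \cite{Kos59}, $V\cap\fk$ has a basis $e_1,\dots,e_r$ with $e_j\in\fk_{l_j}$. Thus, as $C$-modules,
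\begin{equation}\label{eq:V}
V=\fn_m\oplus\C e_1\oplus\dots\oplus\C e_r,\qquad \ad_f^m:\fn_m\xrightarrow{\ \cong\ }\tilde\fm .
\end{equation}

\subsection{An invariant ideal of $\fh$}
This subsection contains the Lie theory needed for injectivity. When $\fk$ has rank one, the ideal that we need is the center of $\fh$.

\begin{lemma}\label{lem:rankone}
If $\fk=\fs$, then $\fh=\fg_0$. In particular, the center of $\fh$ is $\C h$.
\end{lemma}
\begin{proof}
By \eqref{eq:sigma} it is enough to show that $\fg_2=\fn_2$ vanishes. We may assume that $\fn\neq0$. Then $[\tilde\fm,\tilde\fm]\neq0$ by \eqref{eq:brackets}, so $\fg_1=\C e\oplus\fn_1$ has dimension at least $3$.

We claim that $[\fn_1,\fn_1]=0$. If $m$ is even, then $\fg_2\subset\fm$, whereas $[\fn_1,\fn_1]\subset\fh$. If $m$ is odd, write $\fn=R\otimes\tilde\fm$, with $R$ the irreducible $\fs$-module of dimension $2m+1$. For $z,z'\in\tilde\fm$, the equivariant quadratic map $x\mapsto[x\otimes z,x\otimes z']$ factors through $\mathrm{Sym}^2R$. The irreducible summands of $\mathrm{Sym}^2R$ have dimension $1$ modulo $4$, so this map has no component in $W^m\supset\fg_2$. Taking $x\in R_1$ proves the claim.

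Identify $\fg_{-1}$ with $\fg_1^*$, and let $b\in\Lambda^2\fg_1^*\otimes\fg_2$ be the bracket. The kernel of $f$ on $\fg_1$ is $\fn_1$, so the claim says that $f\wedge b=0$. Since $b$ is $\fg_0$-invariant, $\xi\wedge b=0$ for every $\xi\in[\fg_0,f]=\fg_{-1}$. As $\dim\fg_1\geq3$, this forces $b=0$. Hence $\fg_2=[e,\fg_1]=0$.
\end{proof}

For the rest of this subsection assume that $\fk\neq\fs$. Take roots of $\fk$ with respect to $\fa$. The grading of $\fk$ is then by height, and $f$ has a nonzero component in every negative simple root space. Let $\beta$ be the highest root, $N\geq2$ its height, and $\{f_\beta,h_\beta,e_\beta\}$ a corresponding $\fsl_2$-triple. For a simple root $\alpha$ we have $\alpha(h_\beta)\in\{0,1\}$. Let $\Pi'$ be the set of simple roots with $\alpha(h_\beta)=1$, and put
\[
y=[f,e_\beta]\in\fh\cap\fk_{N-1}.
\]
The roots occurring in $y$ are exactly the $\beta-\alpha$ with $\alpha\in\Pi'$. In particular $[h_\beta,y]=y$.

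\begin{lemma}\label{lem:ideal}
The subspace $\fri=\{x\in\fk\cap\fh\mid[x,\fn\cap\fh]=0\}$ is $H$-invariant and contains $y$.
\end{lemma}
\begin{proof}
The space $\fri$ is an ideal of $\fk\cap\fh$ which commutes with $\fc$ and $\fn\cap\fh$. So it is an ideal of $\fh$, and the identity component $H^0$ preserves it.

To treat the other components, consider $e+f\in\fm$, which is conjugate to $h$ under $\mathrm{SL}_2\C$. Its kernel on an irreducible summand of $W^k$, $k>0$, is a line. This line lies in $\fm$, because $\ad_{e+f}$ maps the $(k+1)$-dimensional $\fm$-part of the summand to the $k$-dimensional $\fh$-part. Thus $Z_H(e+f)$ has Lie algebra $\fc$. It therefore preserves $\fc$, $\fk$, $\fn$ and $\fri$. By (L3), $H=H^0Z_H(e+f)$, so $\fri$ is $H$-invariant.

It remains to show that $y$ kills $R\cap\fh$ for each irreducible $\fk$-submodule $R\subset\fn$. We compute in $\mathrm{End}(R)$. By Proposition \ref{prop:structure}(4), $\fk$ acts faithfully and $e$ is a single Jordan block. Since $e_\beta$ commutes with $e$ and has degree $N$, it is a nonzero multiple of $e^N$. Likewise $f_\beta$ is a nonzero multiple of $f^N$. Now
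\[
[e_\beta,[e_\beta,f]]\in\fk_{2N-1}=0,\qquad\text{while}\qquad [e^N,[e^N,f]]=-2N^2e^{2N-1}.
\]
So $e^{2N-1}=0$ on $R$, which means that $N>m$.

Suppose that $R_i\subset\fh$ and $yR_i=R_j\neq0$, where $j=i+N-1$. Both lines lie in $\fh$, so $|i|,|j|\leq m-1$ by \eqref{eq:sigma}. Thus $i+N\leq m$ and $j-N\geq-m$, and consequently $i<0<j$. It follows that
\[
e_\beta R_i\neq0,\quad f_\beta R_i=0,\qquad f_\beta R_j\neq0,\quad e_\beta R_j=0 .
\]
So the eigenvalue of $h_\beta$ is at most $-1$ on $R_i$ and at least $1$ on $R_j$. This contradicts $[h_\beta,y]=y$.
\end{proof}

\begin{lemma}\label{lem:inP}
Let $g\in G$ and $v\in V$. If $\Ad_g(f+v)\in\fg_{\geq-1}$ and $\Ad_g(y)\in\fg_{\geq N-1}$, then $g\in P$.
\end{lemma}
\begin{proof}
Let $\fl_j$ be the projection of $\fg_{\geq j}\cap\Ad_g^{-1}(\fg_{\geq j})$ to $\fg_j$. Then $\fl=\bigoplus\fl_j$ is a subalgebra containing $f$ and $y$. Any two parabolic subalgebras share a Cartan subalgebra, so $\fl_0$ contains a Cartan subalgebra of $\fg_0$, and hence contains $\fa$.

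Thus $\fl\cap\fk$ contains the negative Borel subalgebra of $\fk$ and the root spaces of $\beta-\alpha$ for $\alpha\in\Pi'$. If this parabolic subalgebra of $\fk$ were proper, some simple root $\gamma$ would occur in none of these $\beta-\alpha$. Then $\Pi'=\{\gamma\}$ and $\gamma$ has coefficient $1$ in $\beta$. This gives $\beta(h_\beta)=1$, which is absurd.

Therefore $e\in\fl$, that is, some $x\in e+\fg_{\geq2}$ satisfies $\Ad_g(x)\in\fg_{\geq1}$. By (L1), both $x$ and $\Ad_g(x)$ lie in $\Ad_P(e)$, and $g\in PZ_G(e)P=P$.
\end{proof}

\subsection{Parabolic subalgebras which meet the slice}
We now give the Lie theory needed for polystability. Let $\zeta=\exp\big(\pi\sqrt{-1}\,h/(m+1)\big)$. The eigenspaces of $\Ad_\zeta$ give the grading of $\fg$ modulo $m+1$. Put
\[
\hat H=Z_H(\zeta),\qquad \hat\fm=\bigoplus_{j\equiv-1\bmod (m+1)}\fm_j .
\]
The group $\hat H$ is $\tau$-stable, contains $C$ and $\exp(\C h)$, and preserves $\hat\fm$. Note that $f+\fn_m\subset\hat\fm$.

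\begin{lemma}\label{lem:gr}
Let $\fq\subset\fg$ be a parabolic subalgebra which is stable under $\sigma$ and $\Ad_\zeta$ and contains $f+v$, where $v\in\fn_m$. Then there is $u\in U\cap\hat H$ such that $\Ad_u(\fq)$ contains $h$, $f$ and $\ad_f^m(v)$.
\end{lemma}
\begin{proof}
Since $\fq$ shares a Cartan subalgebra with $\fg_{\geq0}$, it meets $h+\fg_{\geq1}$. Averaging over the finite group generated by $\sigma$ and $\Ad_\zeta$ shows that it meets $h+\hat\fu$, where $\hat\fu=\Lie(\hat H)\cap\fg_{\geq1}\subset\fg_{\geq m+1}$. This affine space is the orbit of $h$ under $\exp\hat\fu$. So there is $u=\exp x$, with $x\in\hat\fu$, such that $\fq'=\Ad_u(\fq)$ contains $h$.

The parabolic subalgebra $\fq'$ is then graded. It contains a Cartan subalgebra through $h$, and hence contains $\fa$. It also contains
\[
\Ad_u(f+v)\equiv f+\big(v-[f,x_{m+1}]\big)\pmod{\fg_{\geq m+1}},
\]
so it contains $f$ and $v-[f,x_{m+1}]$ separately. Therefore $\ad_f^m(v)-\ad_f^{m+1}(x_{m+1})\in\fq'$. By Proposition \ref{prop:structure}(2), $x_{m+1}\in\fk$, so the second term lies in $\fa\subset\fq'$.
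\end{proof}

\section{The Cayley map on Higgs bundles}

\subsection{Construction of the map}
Let $A$ be a complex reductive group, $Y$ an $A$-module and $L$ a line bundle on $X$. An \emph{$L$-twisted $(A,Y)$-pair} is a holomorphic principal $A$-bundle $\cE$ with a section of $\cE[Y]\otimes L$. A $G^\R$-Higgs bundle is a $K$-twisted $(H,\fm)$-pair, and an $L$-twisted $\tilde G^\R$-Higgs bundle is an $L$-twisted $(C,\tilde\fm)$-pair.

A \emph{Cayley datum} $(\cE_C,\psi,q)$ consists of a $K^{m+1}$-twisted $\tilde G^\R$-Higgs bundle $(\cE_C,\psi)$ and differentials $q_j\in H^0(K^{l_j+1})$. Fix a square root $K^{1/2}$. Let $\cE$ be the $H$-bundle obtained from $\cE_C$ and the frame bundle of $K^{1/2}$ through the homomorphism $C\times\C^*\to H$, $(c,t)\mapsto c\,t^h$. Then
\[
\cE[\fg]=\bigoplus_j\cE_C[\fg_j]\otimes K^j .
\]
By \eqref{eq:V}, there is a unique $v\in H^0(\cE_C[\fn_m]\otimes K^{m+1})$ with $\ad_f^m(v)=\psi$. The \emph{Cayley map} is
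\begin{equation}\label{eq:cayley}
\widehat\Psi_e(\cE_C,\psi,q)=(\cE,\Phi),\qquad \Phi=f+v+\sum_jq_je_j\in H^0(\cE[\fm]\otimes K).
\end{equation}
The component $f$ shows that $\Phi$ has no zeros. We always compute in local frames of $\cE_C$ and $K^{1/2}$, in which $\Phi$ takes values in $f+V$. The gauge transformation $t^h$ gives an isomorphism
\begin{equation}\label{eq:scaling}
(\cE,t^2\Phi)\cong\widehat\Psi_e\big(\cE_C,\,t^{2m+2}\psi,\,(t^{2l_j+2}q_j)_j\big).
\end{equation}

\subsection{The Cayley map is an open immersion of stacks}

\begin{proposition}\label{prop:iso}
Every isomorphism $g:(\cE,\Phi)\to(\cE',\Phi')$ between the images of two Cayley data comes from a unique isomorphism of the data.
\end{proposition}
\begin{proof}
In local frames, $g$ takes values in $H$ and $\Ad_g(\Phi)=\Phi'$. We must show that it takes values in $C$. We first show that it takes values in $P$.

If $\fk\neq\fs$, then by Lemma \ref{lem:ideal} $g$ induces an isomorphism $\cE[\fri]\to\cE'[\fri]$. Since $C$ acts trivially on $\fk$, both bundles equal $\bigoplus_j\fri_j\otimes K^j$. There is no nonzero map $K^{N-1}\to K^j$ for $j<N-1$. Hence $\Ad_g(y)\in\fg_{\geq N-1}$, and Lemma \ref{lem:inP} applies.

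If $\fk=\fs$, then $\Ad_g(h)=\pm h$ by Lemma \ref{lem:rankone}, and the sign is constant on $X$. The minus sign would give $\cE_C[\fg_1]\otimes K\cong\cE'_C[\fg_{-1}]\otimes K^{-1}$. This is impossible: the $C$-modules $\fg_1$ and $\fg_{-1}$ are both isomorphic and dual to each other, so $\cE_C[\fg_1]$ and $\cE'_C[\fg_{-1}]$ have degree zero. Thus $g$ takes values in $G_0\subset P$.

Now write $g=ug_0$ at a point, with $u\in U$ and $g_0\in G_0$. The terms of degree $-1$ in $\Ad_g(\Phi)=\Phi'$ show that $g_0$ fixes $f$. It also fixes $h$, so it centralizes $\fs$. Then $\Ad_{g_0}(\Phi)$ and $\Phi'$ both lie in $f+\ker\ad_e$, and (L2) gives $u=1$. Hence $g\in H\cap Z_G(\fs)=C$.
\end{proof}

Let $\cS$ and $\cH$ be the algebraic stacks of all Cayley data and of all $G^\R$-Higgs bundles. Both are locally of finite type over $\C$.

\begin{proposition}\label{prop:openstack}
The morphism $\widehat\Psi_e:\cS\to\cH$ is an open immersion.
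\end{proposition}
\begin{proof}
Let $t\in\C^*$ act on $\fm$ by $t^2$, and on $f+V$ by $t^2\Ad_{t^h}$. The inclusion $f+V\subset\fm$ and the homomorphism $(c,t)\mapsto(c\,t^h,t)$ define a representable morphism
\[
[(f+V)/(C\times\C^*)]\longrightarrow[\fm/(H\times\C^*)].
\]
Its pullback to $\fm$ is $\mu$, so it is \'etale by Lemma \ref{lem:etale}. The stacks $\cS$ and $\cH$ parameterize maps from $X$ to these two quotients whose underlying $\C^*$-bundle is $K^{1/2}$, and $\widehat\Psi_e$ is composition with this morphism. A lift through an \'etale morphism extends uniquely over any nilpotent thickening, so $\widehat\Psi_e$ is representable and \'etale. By Proposition \ref{prop:iso}, each of its fibers over a $\C$-point has at most one point. It is therefore an open immersion.
\end{proof}

\section{Stability and moduli spaces}\label{sec:moduli}

We recall the standard theory for $(A,Y)$ equal to $(H,\fm)$, $(\hat H,\hat\fm)$ or $(C,\tilde\fm)$. In each case $A\subset G$ is $\tau$-stable, $Y\subset\fg$, and $[x,x^*]\in\Lie A$ for all $x\in Y$.

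\subsection{Stability and metrics}
Let $s=s^*\in\Lie A$, and let $t_1<\dots<t_n$ be the eigenvalues of $\ad_s$ on $\fg$. The \emph{flag of $s$} has as its $i$-th step the sum of the eigenspaces for $t_1,\dots,t_i$. Its stabilizer $P_s\subset A$ is parabolic, and $A=A^\tau P_s$.

Let $(\cE,\varphi)$ be a pair. A holomorphic reduction of $\cE$ to $P_s$ amounts to a flag of subbundles $\cF_1\subset\dots\subset\cF_n=\cE[\fg]$ which is pointwise $A$-conjugate to the flag of $s$. The reduction is \emph{invariant} if $\ad_\varphi$ preserves each $\cF_i$. Its \emph{degree}, computed with the Killing form, is
\begin{equation}\label{eq:degree}
\sum_i t_i\deg(\cF_i/\cF_{i-1})=-\sum_{i<n}(t_{i+1}-t_i)\deg\cF_i .
\end{equation}
The pair is \emph{semistable} if all invariant reductions have nonnegative degree. It is \emph{polystable} if, in addition, each invariant reduction of degree zero comes from a reduction of the pair to the Levi subgroup $Z_A(s)$. This means that $\cF_\bullet$ is the flag of a holomorphic section of $\cE[\Lie A]$ which is pointwise conjugate to $s$ and commutes with $\varphi$.

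Fix a K\"ahler form on $X$ and a metric on $L$. The Hitchin--Kobayashi correspondence (\cite{BGM}, \cite[Theorem 2.24]{GGM}) reads as follows.
\begin{itemize}
\item[(M1)] A pair is polystable if and only if $\cE$ has a reduction to $A^\tau$ whose Chern curvature $F$ satisfies $\sqrt{-1}\,\Lambda F+[\varphi,\varphi^*]=0$.
\end{itemize}
We need two consequences.
\begin{itemize}
\item[(M1a)] A polystable $K$-twisted $(\hat H,\hat\fm)$-pair extends to a polystable $G^\R$-Higgs bundle, since the equation is the same for both.
\item[(M1b)] If $(\cE_C,\psi)$ is polystable, then every $\ad_\psi$-invariant subbundle $\cG\subset\cE_C[\fg]$ has $\deg\cG\leq0$. In case of equality, the orthogonal projection $p$ onto $\cG$ is parallel and commutes with $\ad_\psi$. Indeed, the Chern--Weil formula expresses $\deg\cG$ as a negative multiple of $\|\bar\partial p\|^2+\|[\ad_\psi,p]\|^2$.
\end{itemize}

\subsection{Quotients and Hitchin maps}
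Call a Cayley datum semistable or polystable if $(\cE_C,\psi)$ is so. Put
\[
M=\cM_{K^{m+1}}(\tilde G^\R)\times\bigoplus_jH^0(K^{l_j+1}),\qquad M'=\cM(G^\R).
\]
These spaces are GIT quotients \cite[\S\S2.7--2.8]{Sch}. We use the following general properties of such quotients; see \cite{Alp} for their formulation on stacks.
\begin{itemize}
\item[(M2)] The semistable objects form open substacks $\cS^{ss}\subset\cS$ and $\cH^{ss}\subset\cH$. There are closed surjections $\pi:\cS^{ss}\to M$ and $\pi':\cH^{ss}\to M'$ onto separated schemes, which are categorical quotients over every open subset. Each fiber has a unique closed point. It is the polystable object in the fiber, and it lies in the closure of every point of the fiber.
\end{itemize}

Let $\C^*$ act with weight $k+1$ on $V_k$ and with weight $1$ on $\fm$. Let $\cB$ and $\cB'$ be the spaces of sections of the bundles associated to $K$ with fibers $V\git C=(\tilde\fm\git C)\times\C^r$ and $\fm\git H$. They are affine cones, on which $\C^*$ acts with positive weights. Evaluating invariant polynomials gives the $\C^*$-equivariant Hitchin maps $\chi:M\to\cB$ and $\chi':M'\to\cB'$. The first is the product of the Hitchin map of $\cM_{K^{m+1}}(\tilde G^\R)$ with the identity on the differentials.
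\begin{itemize}
\item[(M3)] Hitchin maps are proper; see \cite{Hit87,Nit} and \cite[\S2.8]{Sch}.
\end{itemize}

\section{The Cayley correspondence}

We can now prove Theorem B.

\begin{theorem}\label{thm:main}
The map $\widehat\Psi_e$ takes polystable Cayley data to polystable $G^\R$-Higgs bundles. The induced map $\Psi_e:M\to M'$ is an open and closed immersion.
\end{theorem}

The statement is algebraic, so $\Psi_e$ is also open and closed in the analytic topology. The main step is the case of vanishing differentials.

\begin{lemma}\label{lem:key}
If $(\cE_C,\psi)$ is polystable, then so is $\widehat\Psi_e(\cE_C,\psi,0)$.
\end{lemma}

We prove the lemma in \S\ref{sec:key}, deduce that $\Psi_e$ is a well-defined open immersion in \S\ref{sec:open}, and show that it is closed in \S\ref{sec:closed}.

\subsection{Polystability when the differentials vanish}\label{sec:key}
For a subspace $F\subset\fg$, let $\gr F$ be the sum over $j$ of the projections of $F\cap\fg_{\geq j}$ to $\fg_j$. Then $\gr\Ad_u(F)=\gr F$ for $u\in U$, and $\gr F=F$ if $F$ is $\ad_h$-stable.

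\begin{proof}[Proof of Lemma \ref{lem:key}]
The Higgs bundle $(\cE,\Phi)=(\cE,f+v)$ is the extension of an $(\hat H,\hat\fm)$-pair. By (M1a) it suffices to show that this pair is polystable. Let $\cF_\bullet$ be an invariant reduction of it to $P_s\subset\hat H$.

\smallskip
\emph{The graded flag.} Let $F_\bullet$ be the fiber of $\cF_\bullet$ at a point. It is the flag of an $\hat H$-conjugate of $s$. So its stabilizer $\fq\subset\fg$ is parabolic, is stable under $\sigma$ and $\Ad_\zeta$, and contains $f+v$. Take $u\in U\cap\hat H$ as in Lemma \ref{lem:gr}. Each $\Ad_u(F_i)$ is stable under $h$, $f$ and $\psi$. Therefore
\begin{equation}\label{eq:gr}
\gr F_i=\Ad_u(F_i),\quad\text{and this space is stable under $\ad_f$ and $\ad_\psi$.}
\end{equation}

\smallskip
\emph{The degree estimate.} The filtration $\fg_{\geq j}$ induces a filtration of the sheaf $\cF_i$. Its $j$-th quotient is a subsheaf of $\cE_C[\fg_j]\otimes K^j$, whose saturation we write as $\cG_{ij}\otimes K^j$. Put $\cG_i=\bigoplus_j\cG_{ij}\subset\cE_C[\fg]$. Over the complement $X'$ of a finite subset of $X$, the fiber of $\cG_i$ is $\gr F_i$. Since saturating does not lower degrees,
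\begin{equation}\label{eq:estimate}
\deg\cF_i\ \leq\ \deg\cG_i+\deg K\cdot\sum_jj\rk\cG_{ij}.
\end{equation}
By \eqref{eq:gr}, $\cG_i$ is $\ad_\psi$-invariant, so $\deg\cG_i\leq0$ by (M1b). The sum in \eqref{eq:estimate} is half the weight of $h$ on the line $\det(\gr F_i)\subset\Lambda^\bullet\fg$. By \eqref{eq:gr}, $f$ kills this line. So its weight is at most zero, and is zero only if $\gr F_i$ is $\fs$-stable. Hence $\deg\cF_i\leq0$ for all $i$, and the degree \eqref{eq:degree} is nonnegative.

\smallskip
\emph{The case of equality.} Suppose that \eqref{eq:degree} vanishes. Then every $\cG_i$ has degree zero and is $\fs$-stable. Give $\cE_C$ the metric from (M1), and let $S$ be the endomorphism of $\cE_C[\fg]$ which equals $t_i$ on $\cG_i\cap\cG_{i-1}^\perp$, the complement being Hermitian. By (M1b), $S$ is parallel and commutes with $\ad_\psi$. It also commutes with $\ad_\fs$, because $\fs^*=\fs$.

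Take a unitary frame of $\cE_C$ at a point of $X'$. By \eqref{eq:gr}, $\gr F_\bullet$ is $\hat H$-conjugate to the flag of $s$. Since $\hat H=\hat H^\tau P_s$, it is the flag of an $\hat H^\tau$-conjugate $s_0=s_0^*$ of $s$. Thus $S=\ad_{s_0}$ at this point, and $s_0\in\fc$. By parallel transport, $S=\ad_{s_0}$ on all of $X$, for a holomorphic section $s_0$ of $\cE_C[\fc]$ which is everywhere $\hat H$-conjugate to $s$. This section commutes with $f$ and $\psi$, hence with $\Phi$.

It remains to see that $\cF_\bullet$ itself is the flag of $s_0$, and it is enough to check this over $X'$. There $\Ad_u(\Phi)$ preserves $\Ad_u(F_\bullet)$, which is the flag of $s_0$. So, putting $u_t=\exp(ts_0)\,u\exp(-ts_0)\in U$, the element
\[
\Ad_{u_t}(\Phi)=\Ad_{\exp(ts_0)}\Ad_u(\Phi)\in f+\fg_{\geq0}
\]
converges as $t\to+\infty$. By (L2), $u_t$ converges too, which means that $u$ preserves the flag of $s_0$. Hence $F_\bullet=\Ad_u^{-1}(\gr F_\bullet)$ is the flag of $s_0$.
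\end{proof}

\subsection{The Cayley map is well defined and open}\label{sec:open}
By Proposition \ref{prop:openstack}, we may regard both $\cS^{ss}$ and $\cH^{ss}$ as open substacks of $\cH$. Let $M^\circ\subset M$ be the set of polystable data with polystable image. The next lemma is an elementary case of Luna's fundamental lemma \cite{Luna}.

\begin{lemma}\label{lem:luna}
The set $M^\circ$ is open, and $\widehat\Psi_e$ induces an open immersion $M^\circ\to M'$.
\end{lemma}
\begin{proof}
Let $\cU\subset\cS^{ss}$ be open. By (M2), the union of the $\pi$-fibers contained in $\cU$ is the preimage of an open subset of $M$. Moreover, a fiber is contained in $\cU$ as soon as its closed point is. The same holds for $\pi'$.

Let $\cW_1$ be the union of the $\pi$-fibers contained in $\cH^{ss}$, and $\cW$ the union of the $\pi'$-fibers contained in $\cW_1$. Then $\cW$ is open and contains every object which is polystable in both senses.

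We claim that $\cW$ is also a union of $\pi$-fibers. Let $x\in\cW$, and let $x_0$ be the closed point of its $\pi$-fiber. Then $x_0\in\cW_1\subset\cH^{ss}$, and $x_0$ lies in the closure of $x$. So $\pi'(x_0)=\pi'(x)$ and $x_0\in\cW$, which proves the claim.

Thus $\pi(\cW)$ and $\pi'(\cW)$ are open. Both are categorical quotients of $\cW$, so they are canonically isomorphic. A point of $\cW$ is polystable, in either sense, exactly when it is closed in $\cW$. Hence $\pi(\cW)=M^\circ$, and the isomorphism is the one induced by $\widehat\Psi_e$.
\end{proof}

\begin{proposition}\label{prop:open}
We have $M^\circ=M$. Hence $\Psi_e:M\to M'$ is a well-defined open immersion.
\end{proposition}
\begin{proof}
The set $M\setminus M^\circ$ is closed by Lemma \ref{lem:luna} and $\C^*$-invariant by \eqref{eq:scaling}. By (M3), its image in $\cB$ is closed and $\C^*$-invariant. If this image were nonempty it would contain $0$. But every point of $\chi^{-1}(0)$ has $q=0$, and so lies in $M^\circ$ by Lemma \ref{lem:key}.
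\end{proof}

\subsection{The Cayley map is proper}\label{sec:closed}
The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{proposition}
The map $\Psi_e$ is proper, and in particular closed.
\end{proposition}
\begin{proof}
The map $v\mapsto f+v$ induces a morphism $V\git C\to\fm\git H$. It is $\C^*$-equivariant, by the computation that gives \eqref{eq:scaling}. Let $Q\subset V$ be the set of $v$ such that $f+v$ maps to $0\in\fm\git H$. By (L3), and because $\mu$ has finite fibers, $Q$ is a finite union of $C$-orbits. So its image in $V\git C$ is finite and $\C^*$-invariant, and therefore equals $\{0\}$.

The induced equivariant morphism of affine cones $\Gamma:\cB\to\cB'$ thus satisfies $\Gamma^{-1}(0)=\{0\}$. As the weights are positive, $\Gamma$ is finite. By (M3), $\chi'\circ\Psi_e=\Gamma\circ\chi$ is proper. Since $M'$ is separated, $\Psi_e$ is proper.
\end{proof}

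\section{Surface group representations}

The nonabelian Hodge correspondence \cite{Hit87,Don,Cor,Sim92,GGM} is a homeomorphism $\cM(G^\R)\cong\cX(G^\R)$. Suppose that $\rho$ corresponds to $(\cE,\Phi)$. Then $\rho$ has image in a compact subgroup if and only if $\Phi=0$. Moreover, the flat sections of $\cE[\fg]$ are the holomorphic sections which commute with $\Phi$ \cite[Lemma 1.2]{Sim92}.

\begin{theorem}\label{thm:reps}
The subset $\cP_e(G^\R)\subset\cX(G^\R)$ which corresponds to the image of $\Psi_e$ has all the properties listed in Theorem A.
\end{theorem}
\begin{proof}
The set is open and closed by Theorem \ref{thm:main}. Since $\Phi\neq0$, none of its members has image in a compact subgroup. The datum with $\cE_C$ trivial, $\psi=0$ and $q=0$ corresponds to the composition of $\iota_e$ with a lift of the uniformizing representation of $X$ \cite{Hit87}. The other lifts arise from bundles $\cE_C$ with structure group $\{1,(-1)^h\}\subset C$. As $\cT$ is connected, $\iota_e(\cT)\subset\cP_e(G^\R)$.

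Let $\rho$ correspond to $(\cE,\Phi)=\widehat\Psi_e(\cE_C,\psi,q)$. Its centralizer is a real algebraic group, so it has finitely many components. To prove that it is compact, it suffices to show that every flat section of $\cE[\fg]$ lies in $\cE[\fh]$. The $\fm$-component $\xi$ of a flat section is holomorphic and commutes with $\Phi$, so it is orthogonal to $[\fh,\Phi]$ for the Killing form. By Lemma \ref{lem:etale}, $\xi$ vanishes if it is also orthogonal to $V$.

We use \eqref{eq:V}. The pairing of $\xi$ with $e_j$ is a section of $K^{-l_j}$, so it is zero. The pairing of $\xi$ with $\fn_m\cong\tilde\fm$ is given by a section $\eta$ of $\cE_C[\tilde\fm]\otimes K^{-m}$. Since $\xi$ is orthogonal to $[\fc,\Phi]=[\fc,v]$, the section $\eta$ is orthogonal to $[\fc,\psi]$. As $[\psi,\eta]$ takes values in $\fc$, it vanishes. If $\eta$ were nonzero, it would generate an $\ad_\psi$-invariant line subbundle of $\cE_C[\fg]$ of degree at least $m\deg K>0$, contrary to (M1b). So $\xi=0$, and the centralizer is compact.

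Finally, a reductive representation with image in a proper parabolic subgroup has image in a Levi factor. The center of that factor is noncompact, so the representation is not in $\cP_e(G^\R)$.
\end{proof}

\begin{remark}
To include the Fuchsian representations of both orientations, take the union of the sets obtained from $X$ and from the conjugate Riemann surface.
\end{remark}

\end{document}
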